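\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\dTV}{\operatorname{d}_{\rm TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title{Optimal Edgeworth expansions on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

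\begin{abstract}
Let $F$ be an element of the $p$-th Wiener chaos with unit variance, and let $\mu_{F,K}$ be the signed measure with density
\[
1+\sum_{k=3}^{K}\frac{\E[H_k(F)]}{k!}H_k
\]
with respect to the standard Gaussian law. Mansanarez, Poly and Swan showed that, for $K=4m-1$, this measure approximates the law of $F$ in total variation with an error $O(\kappa_4(F)^{(m+1)/2})$. We find the exact order of the error for every $K$ and every $F$. It is comparable to $\max_{K<k\le L}|\E[H_k(F)]|$, where $L$ and the constants depend only on $p$ and $K$. This extends the optimal fourth moment theorem of Nourdin and Peccati to all orders.

We also find the best exponent of $\kappa_4(F)$ at each order: the smallest degree giving the rate $\kappa_4(F)^{(m+1)/2}$ is $3m$ when $p$ is even and $2m$ when $p$ is odd. The two-sided estimate extends to densities in Sobolev norms and to random vectors. The proofs rest on the sharp inequality $|\kappa_r(F)|\le C\kappa_4(F)^{r/4}$, $r\ge4$, and on the fact that the rescaled Hermite moments of a chaos cannot all vanish beyond a given degree.
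\end{abstract}

\maketitle

\section{Introduction}

An Edgeworth expansion corrects a Gaussian approximation by a polynomial factor built from cumulants. For a normalized sum of $n$ i.i.d.\ variables, the cumulants are explicit powers of $n$. Under suitable moment and smoothness conditions, the size of the error can then be read from the first nonzero term left out (see \cite{BR}). The cumulants of an element of a Wiener chaos need not follow a single scale, and they may cancel one another. We show in this article that the error can nevertheless be read from finitely many omitted terms.

Throughout, $p\ge2$ is an integer and $\WW_p$ is the $p$-th Wiener chaos. We write $\gamma$ for the standard Gaussian law, $N$ for a variable with law $\gamma$, $H_k$ for the monic Hermite polynomials, and $\kappa_r$ for the $r$-th cumulant.

\begin{definition}
Let $F\in\WW_p$ have law $\prob_F$ and satisfy $\E[F^2]=1$. Its \emph{Hermite moments} are the numbers $a_k(F)\coloneqq\E[H_k(F)]$. For $K\ge2$, its \emph{expansion of degree $K$} is the signed measure
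\[
\mu_{F,K}\coloneqq g_{F,K}\,\gamma,\qquad g_{F,K}\coloneqq1+\sum_{k=3}^K\frac{a_k(F)}{k!}H_k .
\]
We also set $\rho(F)\coloneqq\max\bigl(|\kappa_3(F)|^{1/3},\kappa_4(F)^{1/4}\bigr)$, which is positive.
\end{definition}

\subsection{The Fourth Moment Theorem and its refinements}

Nualart and Peccati \cite{NuP} proved that a normalized sequence in $\WW_p$ is asymptotically Gaussian if and only if its fourth cumulant tends to zero. Nourdin and Peccati \cite{NP09} bounded $\dTV(\prob_F,\gamma)$ by a multiple of $\kappa_4(F)^{1/2}$. After the work \cite{BBNP} on smooth distances, they found the exact order \cite{NP15}:
\begin{equation}\label{eq:NP}
c\max\bigl(|\kappa_3(F)|,\kappa_4(F)\bigr)\le\dTV(\prob_F,\gamma)\le C\max\bigl(|\kappa_3(F)|,\kappa_4(F)\bigr).
\end{equation}
Expansions of arbitrary order, with no further assumption on $F$, are due to Mansanarez, Poly and Swan \cite{MPS}. Their main theorem states that
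\begin{equation}\label{eq:MPS}
\dTV(\prob_F,\mu_{F,4m-1})\le C_{p,m}\,\kappa_4(F)^{\frac{m+1}2},\qquad m\ge1.
\end{equation}
They express it through $\Var\Gamma(F,F)$, which is comparable to $\kappa_4(F)$ by \cite[Lemma 5.2.4]{NP12}. They also prove a matching lower bound for $m=1$.

\subsection{Main results}

Since $a_3=\kappa_3$ and $a_4=\kappa_4$, the estimate \eqref{eq:NP} compares the error at degree $2$ with the next two Hermite moments. Our main theorem is the corresponding statement at every degree.

\begin{theorem}\label{th:main}
Let $K\ge2$. There exist an integer $L>K$ and constants $c,C>0$, depending only on $p$ and $K$, with the following property. For $F\in\WW_p$ with $\E[F^2]=1$, set
\[
\Delta(F)\coloneqq\max_{K<k\le L}|\E[H_k(F)]|.
\]
Then
\begin{equation}\label{eq:main}
c\,\Delta(F)\le\inf_{\deg Q\le K}\dTV(\prob_F,Q\gamma)\le\dTV(\prob_F,\mu_{F,K})\le C\,\Delta(F),
\end{equation}
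where $Q$ ranges over real polynomials. Moreover,
\begin{equation}\label{eq:scale}
c\,\rho(F)^L\le\Delta(F)\le C\rho(F)^{K+1}
\end{equation}
and
\begin{equation}\label{eq:equiv}
\biggl|\dTV(\prob_F,\mu_{F,K})-\frac12\,\E\Bigl|\sum_{k=K+1}^L\frac{a_k(F)}{k!}H_k(N)\Bigr|\biggr|\le C\rho(F)\Delta(F).
\end{equation}
The same holds for every larger $L$, with other constants.
\end{theorem}

Thus $\mu_{F,K}$ is, up to a constant, the best polynomial correction of degree $K$ for each individual $F$. By \eqref{eq:equiv}, its error is known up to a factor $1+o(1)$ along every sequence converging to $\gamma$. For $p=2$ one may take $L=2K+2$ (Remark \ref{rem:p2}). For $p\ge3$ we obtain $L$ by compactness, and the proof gives no explicit value.

In terms of the fourth cumulant alone, the answer is explicit for all $p$. Set
\[
e(p,K)\coloneqq\begin{cases}\frac12\bigl(\lfloor K/3\rfloor+1\bigr)&\text{if $p$ is even},\\[2pt]
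\frac12\bigl(\lfloor K/2\rfloor+1\bigr)&\text{if $p$ is odd}.\end{cases}
\]

\begin{theorem}\label{th:exp}
Let $K\ge2$. There exists $C=C_{p,K}$ such that, for all $F\in\WW_p$ with $\E[F^2]=1$,
\[
\dTV(\prob_F,\mu_{F,K})\le C\,\kappa_4(F)^{e(p,K)}.
\]
Conversely, there are $c>0$ and a normalized sequence $(F_n)$ in $\WW_p$ with $\kappa_4(F_n)\to0$ such that $\dTV(\prob_{F_n},Q\gamma)\ge c\,\kappa_4(F_n)^{e(p,K)}$ for all $n$ and all polynomials $Q$ of degree at most $K$.
\end{theorem}

The rate in \eqref{eq:MPS} is therefore first reached at degree $3m$ for even $p$, and at degree $2m$ for odd $p$. For the measure $\mu_{F,4m-1}$ itself, the optimal exponent is $\lceil4m/3\rceil/2$ for even $p$ and $m$ for odd $p$. It exceeds $(m+1)/2$ as soon as $m\ge4$ in the first case and $m\ge2$ in the second.

The same quantity $\Delta(F)$ governs the approximation of the density. Let $\phi$ be the density of $\gamma$, and set $\|u\|_{(r)}\coloneqq\max_{j\le r}\sup_x(1+|x|)^r|u^{(j)}(x)|$.

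\begin{theorem}\label{th:dens}
Let $K,r\ge2$, and let $\Delta(F)$ be as in Theorem \ref{th:main}. There exist $\kappa_*,c,C>0$, depending only on $p,K,r$, such that every $F\in\WW_p$ with $\E[F^2]=1$ and $\kappa_4(F)\le\kappa_*$ has a density $u_F$ of class $\mathcal C^r$, and
\[
c\,\Delta(F)\le\|u_F-g_{F,K}\phi\|_{L^1(-1,1)},\qquad\|u_F-g_{F,K}\phi\|_{(r)}\le C\,\Delta(F).
\]
In particular, the error is comparable to $\Delta(F)$ in $W^{r,q}(\R)$ for all $q\in[1,\infty]$.
\end{theorem}

The upper bounds come from the following inequality. Its exponent $r/4$ cannot be increased for even $r$ (see Appendix \ref{s:app}).

\begin{theorem}\label{th:cum}
For all $F\in\WW_p$ and all $r\ge4$, one has $|\kappa_r(F)|\le(\mathrm er)^{pr/2}\kappa_4(F)^{r/4}$.
\end{theorem}

\subsection{Comparison with literature}

\begin{itemize}
\item The first three inequalities of Theorem \ref{th:main} were known for $K=2$ and $K=3$, as far as the distance to $\mu_{F,K}$ is concerned, by \cite{NP15} and \cite{MPS} respectively. We know of no lower bound valid for all $F$ at a higher degree. Our proofs do not use \eqref{eq:MPS}. They do use the tensor structure of the Wiener space, so they do not cover the Markov chaoses treated in \cite{MPS}.

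\item Mansanarez \cite{Man} extends the upper bound \eqref{eq:MPS} to sums of chaoses of order at most $d$, with expansions of degree $2dm$. On a single chaos this does not improve on \eqref{eq:MPS}. We do not treat sums of chaoses.

\item Ebina, Nourdin and Peccati \cite{ENP} prove the analogue of \eqref{eq:NP} for densities in Sobolev norms, which corresponds to $K=2$ in Theorem \ref{th:dens}. Chen, Chen and Liu \cite{CCL} obtain optimal Sobolev rates for the Gaussian approximation of vectors. Like these works, ours relies on the superconvergence theorem of Herry, Malicet and Poly \cite{HMPa}. Expansions on Wiener chaos through characteristic functions appear in \cite{TY}, under additional assumptions.

\item The case $r=5$ of Theorem \ref{th:cum} follows, up to the constant, from \cite[Proposition 4.3]{BBNP}. For general $r$, Schulte and Th\"ale \cite{ST} bound each diagram by means of a matching of the underlying graph, and their exponent is governed by the matching number. Lemma \ref{lem:diag} builds on their idea, and also gains a factor from each vertex that a matching leaves uncovered.

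\item The decomposition of a bounded chaotic sequence into a polynomial in asymptotically Gaussian variables is due to Herry, Malicet and Poly \cite{HMPb}; see also \cite{Ass} for a representation by weighted Hermite expansions. Lemma \ref{lem:model} uses this idea for sequences whose variance may diverge. We prove the version that we need.
\end{itemize}

\section{Structure of the paper}

Section \ref{s:prel} fixes the notation and states the results that we quote. Section \ref{s:over} reduces Theorems \ref{th:main} and \ref{th:dens} to two propositions. Section \ref{s:diag} contains the estimate on diagrams and the proof of Theorem \ref{th:cum}. The two propositions are proved in Sections \ref{s:rem} and \ref{s:nondeg}. Section \ref{s:vec} treats random vectors, and Theorem \ref{th:exp} is proved in the appendix.

\section{Preliminaries}\label{s:prel}

\subsection{Notations}

\begin{itemize}
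\item The constants $c,C>0$ may change from line to line. Unless otherwise stated, they depend only on $p$ and on the integer parameters of the statement at hand.
\item For finite signed measures, $\dTV(\mu,\mu')\coloneqq\frac12|\mu-\mu'|(\R)$ and $\widehat\mu(t)\coloneqq\int e^{itx}\mu(\mathrm dx)$.
\item $\|X\|_q$ is the $L^q$ norm of a random variable. The joint cumulant of $j$ copies of $X$ and $l$ copies of $Y$ is $\kappa(X^{[j]},Y^{[l]})$.
\item Series in the variable $s$, such as $\E[e^{sX}]$, are formal power series, and $[s^r]$ extracts a coefficient.
\item $\|A\|_{S_4}$ is the $\ell^4$ norm of the singular values of an operator or bilinear form $A$.
\end{itemize}

\subsection{Tensors and diagrams}

A tensor $T$ of order $k$ is an array $T(i_1,\dots,i_k)$ indexed by positive integers. Its $k$ arguments are its \emph{legs}, and $|T|$ is its Hilbert--Schmidt norm. Splitting the legs into two nonempty sets turns $T$ into a matrix, called a \emph{flattening}. For $k\ge2$, we define two norms by taking maxima over all flattenings $A$ of $T$:
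\[
\eps(T)\coloneqq\max_A\|A\|_{\rm op},\qquad\delta(T)\coloneqq\max_A\|A\|_{S_4}.
\]
One has $\eps(T)\le\delta(T)\le|T|$. Let $S\cdot T$ be obtained by pairing some legs of $S$ with legs of $T$ and summing over the paired indices. This is a product of two matrices, so H\"older's inequality for Schatten norms gives
\begin{align}
|S\cdot T|&\le|S|\,|T|&&\text{always},\label{C1}\\
|S\cdot T|&\le|S|\,\eps(T)&&\text{if some, but not all, legs of $T$ are paired},\label{C2}\\
|S\cdot T|&\le\delta(S)\,\delta(T)&&\text{if this holds for both $S$ and $T$}.\label{C3}
\end{align}

Consider a finite set of vertices $v$, each carrying a tensor $T_v$. A \emph{diagram} is a pairing of all the legs in which no two legs of the same vertex are paired. Its \emph{value} $\val$ is the number obtained by summing over the paired indices. Two vertices are \emph{neighbours}, or are joined by an \emph{edge}, if they have paired legs. By \eqref{C1} and \eqref{C2},
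\begin{equation}\label{C4}
|\val|\le\eps(T_v)\prod_{u\ne v}|T_u|\qquad\text{if $v$ has two distinct neighbours}.
\end{equation}

\subsection{Wiener chaoses}

We refer to \cite{Jan,NP12,PT} for this subsection. Let $(N_i)$ be i.i.d.\ with law $\gamma$, and set $I_k(T)\coloneqq\sum T(i_1,\dots,i_k)\,{:}N_{i_1}\cdots N_{i_k}{:}$, where the colons denote the Wick product. Every $X\in\WW_k$ equals $I_k(T)$ for a unique symmetric $T$, and $\E[X^2]=k!|T|^2$. We then write $\eps(X)$ and $\delta(X)$ for $\eps(T)$ and $\delta(T)$. We also write $I_k(S)\diamond I_l(T)\coloneqq I_{k+l}(S\otimes T)$.

By hypercontractivity, all $L^q$ norms, $1\le q<\infty$, are equivalent on a fixed finite sum of chaoses. In particular $\rho(F)$ and $a_k(F)$ are bounded uniformly over normalized $F\in\WW_p$.

The \emph{diagram formula} states that $\E\prod_vI_{k_v}(T_v)$ is the sum of the values of all diagrams on the $T_v$. The joint cumulant is the sum over connected diagrams. The carr\'e-du-champ $\Gamma(X,Y)=\langle DX,DY\rangle$ is a derivation in each argument, and $\E[FW]=\frac1p\E[\Gamma(F,W)]$ for $F\in\WW_p$ and smooth $W$. Moreover, $\Gamma(I_k(S),I_l(T))$ is a linear combination, with universal coefficients, of the integrals of the tensors $S\cdot T$ in which at least one pair of legs is contracted.

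For $F\in\WW_p$, the expression of $\kappa_4(F)$ through contractions \cite[Lemma 5.2.4 and its proof]{NP12} gives
\begin{equation}\label{eq:k4}
p!^2\,\delta(F)^4\le\kappa_4(F)\le C\delta(F)^4.
\end{equation}
If $\E[F^2]=1$, the diagram formula with \eqref{C1} and \eqref{C3} gives
\begin{equation}\label{eq:k3}
|\kappa_3(F)|\le C\kappa_4(F)^{1/2},\qquad\text{hence}\qquad\rho(F)\le C\kappa_4(F)^{1/6}.
\end{equation}
Finally, the generating function of the Hermite polynomials yields
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\frac{a_k(F)}{k!}s^k=\exp\Bigl(\sum_{r\ge3}\frac{\kappa_r(F)}{r!}s^r\Bigr).
\end{equation}

\subsection{Two quoted results}

The first is the Fourier form of superconvergence \cite[Section 1.3.1]{HMPa}, combined with the Fourth Moment Theorem.

\begin{theorem}[Herry, Malicet, Poly]\label{th:HMP}
For every $A>0$ there exist $\kappa_*,C>0$ such that every $F\in\WW_p$ with $\E[F^2]=1$ and $\kappa_4(F)\le\kappa_*$ satisfies $|\E[e^{itF}]|\le C(1+|t|)^{-A}$ for all $t\in\R$.
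\end{theorem}

The second is Lata\l a's moment estimate \cite{Lat}, in the form given in \cite[Theorem 1.3]{AW}. For a partition $\tau$ of the legs of $T$ into $|\tau|$ blocks, let $\|T\|_\tau$ be the supremum of $\langle T,\bigotimes_{B\in\tau}x_B\rangle$ over tensors $x_B$ on the legs in $B$ with $|x_B|\le1$.

\begin{theorem}[Lata\l a; Adamczak, Wolff]\label{th:Lat}
Let $X=\sum_{k=1}^dI_k(T_k)$, with $T_k$ symmetric and finitely supported. For all $n\ge2$,
\[
c_d\sum_{k,\tau}n^{|\tau|/2}\|T_k\|_\tau\le\|X\|_n\le C_d\sum_{k,\tau}n^{|\tau|/2}\|T_k\|_\tau.
\]
\end{theorem}

\section{Overview of the proof}\label{s:over}

The first ingredient is an upper bound at the scale $\rho(F)$.

\begin{proposition}\label{pr:up}
Let $n,r\ge2$, and let $F\in\WW_p$ with $\E[F^2]=1$. Then $|a_n(F)|\le C\rho(F)^n$ and
\[
\dTV(\prob_F,\mu_{F,n})\le C\rho(F)^{n+1}.
\]
There is $\kappa_*=\kappa_*(p,n,r)>0$ such that, if $\kappa_4(F)\le\kappa_*$, then $F$ has a $\mathcal C^r$ density $u_F$ and $\|u_F-g_{F,n}\phi\|_{(r)}\le C\rho(F)^{n+1}$.
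\end{proposition}

This bound cannot identify the error by itself, because the omitted Hermite moments might all be smaller than any given power of $\rho(F)$. The second ingredient rules this out, and it is the main difficulty of the paper.

\begin{proposition}\label{pr:low}
For every $K\ge2$ there exist $L>K$ and $c>0$ such that, for all $F\in\WW_p$ with $\E[F^2]=1$,
\[
\max_{K<k\le L}\frac{|a_k(F)|}{\rho(F)^k}\ge c.
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:dens}]
Take $L$ as in Proposition \ref{pr:low}, or larger, and write $\rho=\rho(F)$, $\Delta=\Delta(F)$. Since $\rho$ is bounded, the two propositions give \eqref{eq:scale}. Therefore
\[
\dTV(\prob_F,\mu_{F,L})\le C\rho^{L+1}\le C\rho\Delta.
\]
The triangle inequality gives \eqref{eq:equiv}, and with it the upper bound in \eqref{eq:main}.

Let $\deg Q\le K$. All norms on the polynomials of degree at most $L$ are equivalent, so $\dTV(\mu_{F,L},Q\gamma)\ge c\Delta$. Thus $D\coloneqq\dTV(\prob_F,Q\gamma)$ is at least $(c-C\rho)\Delta$. This proves the lower bound when $\rho\le\rho_0$, for some $\rho_0>0$.

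Suppose that $\rho>\rho_0$. Then $c\le\Delta\le C$, and we may assume $D\le1$. This forces $\|Q\|_{L^1(\gamma)}\le3$, so the coefficients of $Q$ are bounded. For $K<k\le L$, the Cauchy--Schwarz inequality gives
\[
|a_k(F)|=\Bigl|\int H_k\,\mathrm d(\prob_F-Q\gamma)\Bigr|\le(2D)^{1/2}\Bigl(\int H_k^2\,\mathrm d(\prob_F+|Q|\gamma)\Bigr)^{1/2}\le CD^{1/2}.
\]
Hence $D\ge c\Delta^2\ge c\Delta$.

For Theorem \ref{th:dens}, one has $\|u_F-g_{F,L}\phi\|_{(r)}\le C\rho\Delta$. Both norms of $(g_{F,L}-g_{F,K})\phi$ are comparable to $\Delta$. It remains to decrease $\kappa_*$ and use \eqref{eq:k3}.
\end{proof}

To prove Proposition \ref{pr:low}, we rescale a sequence of counterexamples by $\rho$ and pass to the limit in \eqref{eq:gen}. The limit would be a nonconstant polynomial. Its logarithm would then converge near $0$ and have a negative coefficient of even order at least $6$. We show that the limiting cumulants are those of a renormalized polynomial in new Gaussian variables. If that polynomial has degree at most two, the even cumulants of order at least $6$ are nonnegative. If its degree is larger, the series of cumulants diverges.

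\section{Bounding diagrams and cumulants}\label{s:diag}

In the next lemma the vertices are split into two classes, called \emph{heavy} and \emph{light}. A \emph{cluster} is a connected component of the graph induced on the light vertices.

\begin{lemma}\label{lem:diag}
Consider a diagram in which every light vertex has at least two distinct neighbours, and in which no connected component consists of three light vertices. Then
\begin{equation}\label{eq:diag}
|\val|\le\prod_{v\text{ heavy}}|T_v|\prod_{v\text{ light}}\delta(T_v).
\end{equation}
Suppose in addition that the diagram is connected, has at least five vertices, and has a cluster whose size is not two. Then one of the factors $\delta(T_v)$ can be replaced by $\eps(T_v)$.
\end{lemma}

\begin{proof}
For a set $B$ of vertices, let $T_B$ be the tensor obtained by contracting the pairs of legs inside $B$. By \eqref{C1}, one has $|\val|\le\prod_B|T_B|$ for every partition of the vertices into such sets.

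Call \emph{block} a set of $k\ge2$ light vertices that can be ordered as $v_1,\dots,v_k$ in the following way. The vertices $v_1,v_2$ are neighbours, and each $v_i$ with $i\ge3$ has one neighbour inside and one neighbour outside $\{v_1,\dots,v_{i-1}\}$. By \eqref{C3} and \eqref{C2}, a block satisfies
\[
|T_B|\le\delta(T_{v_1})\,\delta(T_{v_2})\prod_{i\ge3}\eps(T_{v_i}).
\]

\step{1} Every cluster of size at least two is a disjoint union of blocks. To see this, partition it into as many connected sets of size at least two as possible. No part contains two disjoint edges, since growing two connected sets from these edges would split it. So each part induces a star or a triangle.

A star is a block: put its centre first, and note that each leaf has a second neighbour, which lies outside the star. A triangle is not a component of the diagram, so one of its vertices has a neighbour outside it. Putting that vertex last shows that it is a block.

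\step{2} If a cluster is a single vertex, its neighbours are heavy, and we attach it to one of them. Let $B$ consist of a heavy vertex $u$ and the vertices attached to it. The latter are not neighbours of one another, and each has a neighbour other than $u$. By \eqref{C2}, $|T_B|\le|T_u|\prod_{v\in B\setminus\{u\}}\eps(T_v)$. Since $\eps\le\delta$, this proves \eqref{eq:diag}.

\step{3} A factor $\eps$ appears as soon as there is a cluster of size one or a block of size at least three. The only remaining case is that of a cluster partitioned into two or more pairs. Take two adjacent pairs $\{a,b\}$ and $\{x,y\}$. The diagram is connected with at least five vertices, so one of these four vertices, say $y$, has a neighbour outside their union.

If $x$ is a neighbour of $a$ or $b$, the order $a,b,x,y$ shows that the union is a block. Otherwise $y$ is a neighbour of $a$ or $b$, and the second neighbour of $x$ lies outside the union. The order $a,b,y,x$ then works.
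\end{proof}

Suppose that all the tensors have order $p$. A vertex with a single neighbour then forms a connected component together with that neighbour. So the first hypothesis of the lemma holds in every connected diagram with at least three vertices. Declaring all vertices light, we get
\begin{equation}\label{eq:multi}
|\kappa(X_1,\dots,X_r)|\le(pr)^{pr/2}\prod_{i=1}^r\delta(X_i),\qquad X_i\in\WW_p,\quad r\ge4,
\end{equation}
because $n$ legs can be paired in at most $n^{n/2}$ ways.

\begin{proof}[Proof of Theorem \ref{th:cum}]
Combine \eqref{eq:multi}, \eqref{eq:k4} and the inequality $p!\ge(p/\mathrm e)^p$.
\end{proof}

\section{Bounding the remainder}\label{s:rem}

In this section we prove Proposition \ref{pr:up}. Fix $F=I_p(f)$ with $f$ symmetric and $\E[F^2]=1$, and write $\rho=\rho(F)$. Theorem \ref{th:cum} gives $|\kappa_r(F)|\le C\rho^r$ for all $r\ge3$. So $|a_n(F)|\le C\rho^n$ by \eqref{eq:gen}. Set
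\[
\partial W\coloneqq\tfrac1p\Gamma(F,W),\qquad U\coloneqq\partial F-1.
\]

\begin{lemma}\label{lem:U}
For all $j\ge0$ and $1\le q<\infty$, one has $\|\partial^jU\|_q\le C\rho^{j+2}$.
\end{lemma}

\begin{proof}
By hypercontractivity we may take $q=2$. By induction, $\partial^jU$ is a universal linear combination of integrals of tensors $T$, each obtained from $j+2$ copies of $f$ by pairing legs along a connected graph.

If $T$ has free legs, pair them with a test tensor, declared heavy. Lemma \ref{lem:diag} then gives $|T|\le\delta(f)^{j+2}\le\rho^{j+2}$. If $T$ is a scalar and $j\ge2$, the lemma gives the same bound directly. The constant terms for $j=0$ and $j=1$ are $\E[U]=0$ and $\E[\partial U]=\E[FU]=\kappa_3(F)/2$.
\end{proof}

\begin{lemma}\label{lem:four}
For $m\ge3$ and $t\in\R$, one has
\[
|\widehat\prob_F(t)-\widehat\mu_{F,m-1}(t)|\le C\rho^m(1+|t|)^{2m}.
\]
\end{lemma}

\begin{proof}
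Let $\psi(t)\coloneqq\E[e^{itF+t^2/2}]$, so that $\psi^{(k)}(0)=i^ka_k(F)$. For $W$ in a finite sum of chaoses, integration by parts gives
\[
\E\bigl[(iF+t)We^{itF}\bigr]=\E\bigl[(i\,\partial W-tUW)e^{itF}\bigr].
\]
Hence $\psi^{(k)}(t)=\E[W_k(t)e^{itF+t^2/2}]$, where
\[
W_0=1,\qquad W_{k+1}=\tfrac{\mathrm d}{\mathrm dt}W_k+i\,\partial W_k-tUW_k.
\]
Since $\partial$ is a derivation, $W_k(t)$ is a universal linear combination of terms $t^b\prod_l\partial^{j_l}U$ with $b\le k$ and $\sum_l(j_l+2)=k+b$. Lemma \ref{lem:U} and H\"older's inequality yield
\[
|\psi^{(m)}(t)|\le C\rho^m(1+|t|)^me^{t^2/2}.
\]
The Taylor polynomial of $\psi$ of degree $m-1$ at $0$ is $e^{t^2/2}\widehat\mu_{F,m-1}(t)$, so Taylor's formula concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:up}]
Let $m\coloneqq4(n+r+1)$ and $R\coloneqq\widehat\prob_F-\widehat\mu_{F,m-1}$. By Theorem \ref{th:HMP}, there is $\kappa_*$ such that $|R(t)|\le C(1+|t|)^{-4m}$ when $\kappa_4(F)\le\kappa_*$. Taking the geometric mean with Lemma \ref{lem:four}, one gets
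\[
|R(t)|\le C\rho^{m/2}(1+|t|)^{-m}.
\]
Each derivative of $R$ is bounded, uniformly in $F$. On an interval $J$ of length one, the Landau--Kolmogorov inequality reads
\[
\|R^{(j)}\|_{L^\infty(J)}\le C\|R\|_{L^\infty(J)}^{1/2}\|R\|_{\mathcal C^{2j}(J)}^{1/2}.
\]
Therefore $|R^{(j)}(t)|\le C\rho^{m/4}(1+|t|)^{-m/2}$ for $j\le r$. Since $m/2\ge r+2$ and $m/4\ge n+1$, Fourier inversion shows that $F$ has a $\mathcal C^r$ density and that $\|u_F-g_{F,m-1}\phi\|_{(r)}\le C\rho^{n+1}$. The terms of degree $n<k<m$ can be removed, because $|a_k(F)|\le C\rho^k\le C\rho^{n+1}$.

The case $r=2$ gives the bound in total variation when $\kappa_4(F)\le\kappa_*$. Otherwise $\rho\ge\kappa_*^{1/4}$, and the bound holds because $\dTV(\prob_F,\mu_{F,n})\le C$.
\end{proof}

\section{Non-degeneracy of the Hermite moments}\label{s:nondeg}

Proposition \ref{pr:low} will follow from a dichotomy for limits of cumulants. Note that it places no bound on the variances.

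\begin{proposition}\label{pr:dich}
Let $(X_\nu)$ be a sequence in $\WW_p$ with $\sup_\nu\delta(X_\nu)<\infty$. Suppose that $\theta_r\coloneqq\lim_\nu\kappa_r(X_\nu)/r!$ exists for each $r\ge5$. Then either $\theta_r\ge0$ for all even $r\ge6$, or the series $\sum_{r\ge5}\theta_rs^r$ has radius of convergence zero.
\end{proposition}

\subsection{A model for the limiting cumulants}

\begin{definition}
A \emph{model} consists of weights $w_i\in\{1,\dots,p-1\}$ for $i\ge1$, a vector $h\in\ell^2$, and symmetric tensors $P_j$ of order $j$ for $2\le j\le p$, such that:
\begin{enumerate}[(M1)]
\item $P_j(i_1,\dots,i_j)=0$ unless $w_{i_1}+\dots+w_{i_j}=p$;
\item $\delta(P_j)<\infty$, while $|P_j|$ may be infinite;
\item there are $\sigma_i\ge0$ with $\sum_i\sigma_i^4<\infty$ and $\sum_j|P_j(x,\cdot)|^2=\sum_i\sigma_i^2x_i^2$ for all $x\in\ell^2$.
\end{enumerate}
Here $P_j(x,\cdot)$ is the contraction of the first leg with $x$. Let $P_j^M$ be the restriction of $P_j$ to indices at most $M$. We set
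\[
P^M\coloneqq\sum_jI_j(P_j^M),\qquad\theta_{r,M}\coloneqq[s^r]\log\E\bigl[\exp\bigl(sP^M+s^2I_1(h)\bigr)\bigr].
\]
\end{definition}

\begin{lemma}\label{lem:model}
In the setting of Proposition \ref{pr:dich}, there is a model such that $\theta_{r,M}\to\theta_r$ as $M\to\infty$, for every $r\ge5$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on the integers. In this proof, limits in $\nu$ are taken along it. Let $\bW_k$ be the ultrapower of $\WW_k$. This is the Hilbert space of $L^2$-bounded sequences $u=(u_\nu)$ in $\WW_k$, modulo null sequences, with $\langle u,v\rangle=\lim_\nu\E[u_\nu v_\nu]$. The Wick product induces bounded bilinear maps $\bW_k\times\bW_l\to\bW_{k+l}$.

A bounded sequence of bilinear forms $b_\nu$ on $\WW_k\times\WW_l$ induces a form $b$ on $\bW_k\times\bW_l$. A finite orthonormal family in an ultrapower can be represented by orthonormal families. So, by the max-min formula, the singular values satisfy $s_i(b)=\lim_\nu s_i(b_\nu)$. Consequently
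\begin{equation}\label{eq:ultra}
\|b\|_{\rm op}=\lim_\nu\|b_\nu\|_{\rm op},\qquad\|b\|_{S_4}\le\lim_\nu\|b_\nu\|_{S_4}.
\end{equation}
The second relation is an equality when the Hilbert--Schmidt norms of the $b_\nu$ are bounded, since $\sum_{i>m}s_i(b_\nu)^4\le|b_\nu|^4/m$.

\step{1} \emph{Primitive elements.} Let $\bV_k\subset\bW_k$ be the orthogonal complement of all the products $u\diamond v$ with $u\in\bW_l$, $v\in\bW_{k-l}$ and $1\le l<k$. Its elements are called \emph{primitive of weight $k$}. Thus $\bV_1=\bW_1$, and for $k\ge2$ an element $y\in\bW_k$ is primitive if and only if $\lim_\nu\eps(y_\nu)=0$. By induction on $k$, the Wick products of primitive elements of total weight $k$ span a dense subspace of $\bW_k$.

Consider a diagram on the kernels of primitive elements. By \eqref{C4}, its value tends to zero if some vertex has two distinct neighbours. Only the diagrams made of pairs survive. Comparing diagram formulas, we obtain the following fact.
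\begin{quote}
$(\ast)$ The joint moments of finitely many Wick products of primitive elements converge to those of the corresponding Wick products of an isonormal process over $\bV\coloneqq\bigoplus_k\bV_k$.
\end{quote}
In particular, take an orthonormal basis of $\bV$ made of primitive elements. Its Wick monomials $y^{\diamond\alpha}$ of total weight $k$ form an orthogonal basis of $\bW_k$, and $\|y^{\diamond\alpha}\|^2=\alpha!$.

\step{2} \emph{The tensors $P_j$.} For $1\le l<p$, define
\[
B_l(u,v)\coloneqq\lim_\nu\E[X_\nu\,(u_\nu\diamond v_\nu)],\qquad(u,v)\in\bW_l\times\bW_{p-l}.
\]
For each $\nu$, the form under the limit is a fixed multiple of a flattening of the kernel of $X_\nu$. By \eqref{eq:ultra}, $\|B_l\|_{S_4}<\infty$. So $B_l$ is compact, and is supported on separable subspaces. We may therefore choose a separable infinite-dimensional space $\KK=\bigoplus_{w<p}\KK_w$, with $\KK_w\subset\bV_w$, such that every $B_l$ is supported on the closed span of the Wick products of elements of $\KK$.

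For $2\le j\le p$ and primitive $x_1,\dots,x_j\in\KK$, set
\[
P_j(x_1,\dots,x_j)\coloneqq\frac1{j!}\lim_\nu\E[X_\nu\,(x_{1,\nu}\diamond\dots\diamond x_{j,\nu})].
\]
This vanishes unless the total weight is $p$. By $(\ast)$, the map $x_1\otimes\dots\otimes x_k\mapsto x_1\diamond\dots\diamond x_k$ has norm at most $\sqrt{k!}$. Each flattening of $P_j$ is thus a finite sum of forms $B_l$ composed with bounded maps, and $\delta(P_j)<\infty$.

The quadratic form $\sum_j|P_j(x,\cdot)|^2$ on $\KK$ is given by a positive Hilbert--Schmidt operator, which preserves each $\KK_w$. Let $(y_i)$ be an orthonormal basis of $\KK$ made of primitive eigenvectors, with weights $w_i$ and eigenvalues $\sigma_i^2$. In this basis, (M1), (M2) and (M3) hold.

\step{3} \emph{Removing the structured part.} Fix representatives of the $y_i$, and define $G^0\coloneqq0$ and
\[
G^M\coloneqq\sum_j\sum_{i_1,\dots,i_j\le M}P_j(i_1,\dots,i_j)\,y_{i_1}\diamond\dots\diamond y_{i_j}\in\bW_p.
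\]
Let $\Pi_M$ be the orthogonal projection onto the span of the Wick monomials in $y_1,\dots,y_M$. Complete $(y_i)$ to a basis of $\bV$ as in Step 1. Testing on Wick monomials, one finds
\[
\langle G^M,u\diamond v\rangle=B_l(\Pi_Mu,\Pi_Mv),\qquad(u,v)\in\bW_l\times\bW_{p-l}.
\]
By the choice of $\KK$, these forms converge to $B_l$ in $S_4$ as $M\to\infty$. By \eqref{eq:ultra} and its equality case, there are numbers $\eta_M\to0$ such that, for $0\le M\le M'$,
\begin{equation}\label{eq:eta}
\lim_\nu\eps(X_\nu-G_\nu^M)\le\eta_M,\qquad\lim_\nu\delta(G^{M'}_\nu-G^M_\nu)\le\eta_M.
\end{equation}
Let $A_m$ be the set of $\nu\ge m$ for which the quantities in \eqref{eq:eta} are at most $\eta_M+1/m$ for all $M\le M'\le m$. This set belongs to the ultrafilter. Let $M(\nu)$ be the largest $m$ with $\nu\in A_m$, or $0$ if there is none. Set $Z_\nu\coloneqq X_\nu-G_\nu^{M(\nu)}$. Then $\lim_\nu M(\nu)=\infty$, the sequence $\delta(Z_\nu)$ is bounded, and
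\[
\lim_\nu\eps(Z_\nu)=0,\qquad\lim_\nu\delta(X_\nu-Z_\nu-G^M_\nu)\le\eta_M.
\]
By multilinearity and \eqref{eq:multi}, for each $r\ge5$,
\begin{equation}\label{eq:approx}
\theta_r=\lim_{M\to\infty}\lim_\nu\frac{\kappa_r(G^M_\nu+Z_\nu)}{r!}.
\end{equation}

\step{4} \emph{The vector $h$.} We now drop the index $\nu$. Write $Z=I_p(z)$ with $z$ symmetric. Let $z\otimes_bz$ be the contraction of two copies of $z$ along $b$ legs, and set
\[
V\coloneqq\frac12\sum_{b=1}^{p-1}b!\binom pb^2I_{2p-2b}(z\otimes_bz).
\]
By \eqref{C3}, $V$ is bounded in $L^2$. We claim that $\eps(z\otimes_bz)\le\eps(z)^2$.

Indeed, pair the free legs of $z\otimes_bz$ with two tensors $u,v$ of positive order. Each copy of $z$ is a neighbour of $u$ or $v$, and each of $u,v$ is a neighbour of a copy of $z$. So one copy is a neighbour of $u$ and the other is a neighbour of $v$. Applying \eqref{C2} to these two pairs bounds the value by $\eps(z)^2|u||v|$, which proves the claim.

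Hence $V$ is a finite sum of primitive elements. We set $h_i\coloneqq\langle V,y_i\rangle$, and $h\in\ell^2$ by Bessel's inequality.

\step{5} \emph{The cumulants.} Fix $M$ and $r\ge5$, and write $G=G^M$. One has
\[
\frac{\kappa_r(G+Z)}{r!}=\sum_{j+l=r}\frac{\kappa(G^{[j]},Z^{[l]})}{j!\,l!}.
\]
Expand in connected diagrams, declaring the copies of $G$ heavy and the copies of $Z$ light. By Lemma \ref{lem:diag}, a value tends to zero unless all the clusters have size two.

In that case $l=2q$, and the clusters can be chosen in $(2q)!/(2^qq!)$ ways. Summing over the pairings inside a cluster produces the kernels of $2V$. What remains is a connected diagram on $j$ copies of $G$ and $q$ copies of $V$, with no edge between two copies of $V$.

The connected diagrams that do have such an edge are negligible. Indeed, they have at least three vertices since $j+2q\ge5$. So one endpoint of that edge has two distinct neighbours, and \eqref{C4} applies. Therefore
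\[
\lim_\nu\frac{\kappa_r(G+Z)}{r!}=\lim_\nu\sum_{j+2q=r}\frac{\kappa(G^{[j]},V^{[q]})}{j!\,q!}=\lim_\nu\,[s^r]\log\E[e^{sG+s^2V}].
\]
By $(\ast)$, the joint moments of $(G,V)$ converge to those of $(P^M,I_1(h)+N')$, where $N'$ is an independent centred Gaussian variable. The variable $N'$ only affects the coefficient of $s^4$. So the last limit is $\theta_{r,M}$, and \eqref{eq:approx} concludes the proof.
\end{proof}

\subsection{Divergence in degree at least three}

\begin{lemma}\label{lem:div}
Consider a model such that $\theta_r=\lim_M\theta_{r,M}$ exists for each $r\ge5$. Suppose that $d\coloneqq\max\{j:P_j\ne0\}$ is at least $3$. Then $\sum_{r\ge5}\theta_rs^r$ has radius of convergence zero.
\end{lemma}

\begin{proof}
The idea is to isolate a part $G$ of $P^M$ whose $n$-th moment is of order $n^{dn/2}$, and to show that the rest, once renormalized, barely changes this moment. In this proof, constants may depend on the model. The integer $n$ is even and tends to infinity, and all the estimates are uniform in $M$.

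\step{1} \emph{Splitting the indices.} By (M3) and dominated convergence, $t^2\sum_{\sigma_i>t}\sigma_i^2\to0$ as $t\to0$. So we can choose $t_n>0$ such that
\begin{equation}\label{eq:tn}
t_n=o(n^{-1/2}),\qquad v_n\coloneqq\sum_{\sigma_i>t_n}\sigma_i^2=o(n).
\end{equation}
Call an index $i$ \emph{inner} if $\sigma_i>t_n$, and \emph{outer} otherwise. There are finitely many inner indices, and we take $M$ larger than all of them.

Let $\pi$ be the projection onto the inner coordinates. Each $P_j$ is supported on indices with $\sigma_i>0$, so (M2) gives
\[
\omega_n\coloneqq\max_j\delta(P_j-\pi^{\otimes j}P_j)\longrightarrow0.
\]
Let $A_{l,m}$ be the restriction of $P^M_{l+m}$ to tuples whose first $l$ indices are inner and whose last $m$ indices are outer. Restricting the range of a leg does not increase $\delta$. Together with (M3), this gives
\begin{equation}\label{eq:A}
|A_{l,m}|\le\sqrt{v_n}\quad(l\ge1),\qquad\delta(A_{l,m})\le\omega_n\quad(m\ge1).
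\end{equation}
By (M3) again, the flattening of $A_{l,1}$ that isolates the outer leg has operator norm at most $t_n$.

Write $P^M=G+R+S$, where
\[
G\coloneqq\sum_lI_l(A_{l,0}),\qquad S\coloneqq\sum_{m=2}^dI_m(A_{0,m}),
\]
and $R$ collects the terms with both inner and outer indices. Conditionally on the inner variables,
\[
R=\sum_{m=1}^{d-1}I_m(T_m),\qquad T_m=\sum_{l=1}^{d-m}\binom{l+m}lT_{l,m}.
\]
Here $T_{l,m}$ is the random tensor of order $m$ obtained by applying $I_l$ to the inner legs of $A_{l,m}$.

\step{2} \emph{Moment estimates.} Fix a nonzero entry of $P_d$. Its indices are inner for large $n$. Theorem \ref{th:Lat}, with the partition into singletons, gives
\begin{equation}\label{eq:G}
\|G\|_n\ge c\,n^{d/2}.
\end{equation}

Let $\Xi$ be an independent array of standard Gaussian variables. Then $\|\langle T_{l,m},\Xi\rangle\|_n\ge c\sqrt n\,\bigl\||T_{l,m}|\bigr\|_n$. The variable $\langle T_{l,m},\Xi\rangle$ is a chaos of order $l+1$. Up to symmetrization, its kernel is $A_{l,m}$ with the outer legs merged into one.

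We apply Theorem \ref{th:Lat} to it. By \eqref{eq:A}, the partition norms are at most $\sqrt{v_n}$ for one block, and at most $\omega_n$ for two blocks or more. If $m=1$, the norm for $l+1$ blocks is at most $t_n$. Hence
\[
\bigl\||T_{l,m}|\bigr\|_n\le C\bigl(\sqrt{v_n}+\omega_nn^{l/2}\bigr),\qquad
\bigl\||T_{l,1}|\bigr\|_n\le C\bigl(\sqrt{v_n}+\omega_nn^{(l-1)/2}+t_nn^{l/2}\bigr).
\]
By \eqref{eq:tn}, and since $d\ge3$, it follows that
\begin{equation}\label{eq:T}
\bigl\||T_1|\bigr\|_n=o(n^{(d-2)/2}),\qquad\bigl\||T_m|\bigr\|_n=o(n^{(d-m)/2})\quad(2\le m\le d-1).
\end{equation}

\step{3} \emph{A lower bound.} Consider the renormalized series
\[
\Phi(s)\coloneqq\exp\Bigl(-\frac{\kappa_2(S)}2s^2-\frac{\kappa_3(S)}6s^3\Bigr)\,\E\bigl[\exp\bigl(sP^M+s^2I_1(h)\bigr)\bigr].
\]
Conditioning on the inner variables, one has $\Phi(s)=\E[e^{sG}\sum_j\xi_js^j]$ with $\xi_0=1$. The diagram formula gives
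\[
\xi_j=\sum_{k+2q=j}\frac1{k!\,q!}\sum\val.
\]
The inner sum runs over diagrams with $k+q$ labelled vertices. Each of the first $k$ vertices carries one of the tensors $T_m$ or $A_{0,m}$. Each of the other $q$ carries the scalar $I_1(\pi h)$ or the vector $h-\pi h$.

Declare the $A_{0,m}$ light and the other vertices heavy. The prefactor in $\Phi$ removes exactly the diagrams having a component made of two or three light vertices. Light tensors are supported on tuples of total weight $p$, and heavy ones on tuples of total weight less than $p$. So a remaining diagram has value zero if some light vertex has a single neighbour. Lemma \ref{lem:diag} applies to all the others.

If the vertices have orders $m_v$, then $\sum_vm_v\le dj$, so there are at most $\prod_v(dj)^{m_v/2}$ diagrams. For $1\le j\le n$, we obtain
\[
|\xi_j|\le\sum_{k+2q=j}\frac{D_j^kE^q}{k!\,q!},
\]
where
\[
D_j\coloneqq\sum_{m=1}^{d-1}(dj)^{m/2}|T_m|+\omega_n\sum_{m=2}^d(dj)^{m/2},\qquad E\coloneqq|I_1(\pi h)|+\sqrt{dn}\,|h|.
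\]
One has $j^{1/2}\le j$, and $j^{m/2}\le jn^{m/2-1}$ for $m\ge2$. So \eqref{eq:T} gives $\|D_j\|_n\le j\cdot o(n^{d/2-1})$, uniformly in $j$. Also $\|E\|_n\le C\sqrt n$.

Set $\lambda\coloneqq n/\|G\|_n$, so that $\lambda\le Cn^{1-d/2}$ by \eqref{eq:G}. Since $d\ge3$, there is $\beta_n\to0$ with $\lambda\|D_j\|_n\le\beta_nj$ and $\lambda^2\|E\|_n\le\beta_n$. Now
\[
n!\,[s^n]\Phi=\E[G^n]+\sum_{j=1}^n\frac{n!}{(n-j)!}\E[G^{n-j}\xi_j].
\]
We use H\"older's inequality and the bound $j^k/k!\le\mathrm e^j\le\mathrm e^{2(k+q)}$. The last sum is then at most, in absolute value,
\[
\|G\|_n^n\sum_{j=1}^n\sum_{k+2q=j}\frac{(\beta_nj)^k\beta_n^q}{k!\,q!}\le\|G\|_n^n\sum_{(k,q)\ne(0,0)}(\mathrm e^2\beta_n)^{k+q}=o(\|G\|_n^n).
\]
Since $n$ is even, $\E[G^n]=\|G\|_n^n$. For all large even $n$, we conclude that
\begin{equation}\label{eq:big}
n!\,[s^n]\Phi\ge\tfrac12\,c^nn^{dn/2}.
\end{equation}

\step{4} \emph{An upper bound.} One has
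\[
\log\Phi(s)=b_2s^2+b_3s^3+b_4s^4+\sum_{r\ge5}\theta_{r,M}s^r.
\]
Let $G'\coloneqq G+R$. Its kernels have Hilbert--Schmidt norm at most $C\sqrt{v_n}$ by \eqref{eq:A}. The variable $G'$ is orthogonal to $S$, and $P^M$ is orthogonal to $I_1(h)$. Hence
\begin{align*}
2b_2&=\Var(G'),\\
6b_3&=\kappa(G',P^M,P^M)+\kappa(G',P^M,S)+\kappa(G',S,S),\\
24b_4&=\kappa_4(P^M)+12\,\kappa(P^M,P^M,I_1(h))+12|h|^2.
\end{align*}
In these cumulants, declare $G'$ and $I_1(h)$ heavy and the other arguments light. By (M1), a connected diagram with at least three vertices vanishes if a light vertex has a single neighbour. Lemma \ref{lem:diag} and (M2) give $|b_3|\le C\sqrt{v_n}$ and $|b_4|\le C$. So $|b_2|+|b_3|+|b_4|\le Cn$.

Suppose that $\sum_r|\theta_r|s_0^r<\infty$ for some $s_0\in(0,1]$. Replacing the coefficients of $\log\Phi$ by their absolute values, one gets
\[
[s^n]\Phi\le s_0^{-n}\exp\Bigl(Cn+\sum_{r=5}^n|\theta_{r,M}|s_0^r\Bigr).
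\]
Let $M\to\infty$ with $n$ fixed. Together with \eqref{eq:big}, this gives $n^{dn/2}\le C^nn!$ for all large even $n$. This is impossible, because $d\ge3$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{pr:dich}]
Take the model given by Lemma \ref{lem:model}. If $P_j\ne0$ for some $j\ge3$, apply Lemma \ref{lem:div}. Otherwise $P^M=I_2(A)$, where $A=P_2^M$ is a symmetric matrix. In an eigenbasis of $A$, a Gaussian integration gives, for $r\ge5$,
\[
\theta_{r,M}=\frac1{2r}\operatorname{Tr}\bigl((2A)^r\bigr)+\frac12\bigl\langle h,(2A)^{r-4}h\bigr\rangle.
\]
This is nonnegative for even $r$, and so is its limit $\theta_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:low}]
Suppose that the statement fails for some $K$. Then there are normalized $F_\nu\in\WW_p$ such that $a_k(F_\nu)/\rho(F_\nu)^k\to0$ for every $k>K$. Let $X_\nu\coloneqq F_\nu/\rho(F_\nu)$. One has
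\[
\max\bigl(|\kappa_3(X_\nu)|,\kappa_4(X_\nu)\bigr)=1,
\]
and $\delta(X_\nu)\le1$ by \eqref{eq:k4}. By Theorem \ref{th:cum}, we may pass to a subsequence along which $\theta_r=\lim_\nu\kappa_r(X_\nu)/r!$ exists for all $r\ge3$. Moreover $(\theta_3,\theta_4)\ne(0,0)$.

By \eqref{eq:gen}, the series $\exp(\sum_{r\ge3}\theta_rs^r)$ is a polynomial of degree $J$, with $1\le J\le K$. Write it as $\prod_{j=1}^J(1-z_js)$ with nonzero complex numbers $z_j$. Then
\begin{equation}\label{eq:roots}
r\theta_r=-\sum_{j=1}^Jz_j^r,\qquad r\ge3.
\end{equation}
So $\sum_r\theta_rs^r$ converges near $0$. By Dirichlet's theorem on simultaneous approximation, there is a positive multiple $r$ of $6$ such that all the $z_j^r$ have positive real part. For this $r$ one has $\theta_r<0$, which contradicts Proposition \ref{pr:dich}.
\end{proof}

\begin{remark}\label{rem:p2}
For $p=2$, one may take $L=2K+2$. Otherwise, the same argument gives \eqref{eq:roots} for $3\le r\le2K+2$, with $1\le J\le K$. Interpolation provides a real polynomial $Q(x)=\sum_{i<K}q_ix^i$ with $Q(z_j)=z_j^{-2}$ for all $j$. Then
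\[
\sum_{i,l}q_iq_l\,(i+l+4)\,\theta_{i+l+4}=-\sum_jz_j^4Q(z_j)^2=-J<0.
\]
But if $X_\nu=I_2(A_\nu)$, the left-hand side is the limit of $\frac12\operatorname{Tr}\bigl((2A_\nu)^4Q(2A_\nu)^2\bigr)$, which is nonnegative.
\end{remark}

\section{Broader framework: random vectors}\label{s:vec}

Let $\mathbf F=(F_1,\dots,F_D)\in\WW_p^D$ have identity covariance. For a multi-index $\alpha$, set $H_\alpha(x)\coloneqq\prod_iH_{\alpha_i}(x_i)$ and $a_\alpha\coloneqq\E[H_\alpha(\mathbf F)]$. Let $\mu_{\mathbf F,K}$ have density $\sum_{|\alpha|\le K}a_\alpha H_\alpha/\alpha!$ with respect to $\gamma^{\otimes D}$.

\begin{theorem}
Let $K\ge2$, and let $L$ be as in Theorem \ref{th:main}. There are $c,C>0$, depending only on $p,K,D$, such that
\[
c\max_{K<|\alpha|\le L}|a_\alpha|\le\dTV(\prob_{\mathbf F},\mu_{\mathbf F,K})\le C\max_{K<|\alpha|\le L}|a_\alpha|.
\]
\end{theorem}

\begin{proof}
For a unit vector $u$, the variable $F_u\coloneqq\langle u,\mathbf F\rangle$ is a normalized element of $\WW_p$. Set $\rho\coloneqq\max_u\rho(F_u)$. One has
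\[
\frac{a_k(F_u)}{k!}=\sum_{|\alpha|=k}\frac{a_\alpha u^\alpha}{\alpha!}.
\]
So $\max_{|\alpha|=k}|a_\alpha|$ is comparable to $\max_u|a_k(F_u)|$. Thus \eqref{eq:scale} holds with this $\rho$ and with $\Delta=\max_{K<|\alpha|\le L}|a_\alpha|$.

The same identity gives $\widehat\mu_{\mathbf F,n}(tu)=\widehat\mu_{F_u,n}(t)$. Hence Lemma \ref{lem:four} and Theorem \ref{th:HMP} apply on each line through the origin, uniformly in $u$. We repeat the proof of Proposition \ref{pr:up} with $r=D+1$ and $m=4(L+2D+2)$, using unit cubes in place of unit intervals. This gives $\dTV(\prob_{\mathbf F},\mu_{\mathbf F,L})\le C\rho^{L+1}$. The argument of Section \ref{s:over} then applies without change.
\end{proof}

\appendix
\section{Proof of Theorem \ref{th:exp}}\label{s:app}

\subsection*{The upper bound}
Write $\kappa_r=\kappa_r(F)$, and recall that $\kappa_4$ is bounded. By \eqref{eq:gen}, $a_k(F)$ is a linear combination, with positive coefficients, of products $\prod_i\kappa_{r_i}$ with $r_i\ge3$ and $\sum_ir_i=k$.

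For $r\ge4$, one has $r/4\ge\lceil r/3\rceil/2$. So Theorem \ref{th:cum} and \eqref{eq:k3} give $|\kappa_r|\le C\kappa_4^{\lceil r/3\rceil/2}$ for all $r\ge3$. Consequently $|a_k(F)|\le C\kappa_4^{\lceil k/3\rceil/2}$.

If $p$ is odd, the odd cumulants vanish. Then $a_k(F)=0$ for odd $k$, and $|a_k(F)|\le C\kappa_4^{k/4}$ for even $k$.

In both cases $|a_k(F)|\le C\kappa_4^{e(p,K)}$ for each $k>K$, and \eqref{eq:main} gives the upper bound.

\subsection*{The lower bound}
Let $\zeta_i\coloneqq H_p(N_i)/\sqrt{p!}$ and $c_r\coloneqq\kappa_r(\zeta_1)$. Every diagram contributing to $c_r$ has a positive value, so $c_r\ge0$. For even $r\ge4$, a cycle whose edges have multiplicities alternately $1$ and $p-1$ shows that $c_r>0$. For even $p$, a triangle with multiplicities $p/2$ shows that $c_3>0$. In the two examples below all the cumulants are nonnegative, so $a_k$ is at least as large as each of the terms that compose it.

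If $p$ is even, take $F_n\coloneqq n^{-1/2}\sum_{i=1}^n\zeta_i$, so that $\kappa_r(F_n)=c_rn^{1-r/2}$. Set $j\coloneqq\lfloor K/3\rfloor+1$ and $k\coloneqq3j>K$. Then
\[
a_k(F_n)\ge c\,\kappa_3(F_n)^j\ge c\,\kappa_4(F_n)^{j/2}.
\]

If $p$ is odd, take
\[
F_n\coloneqq n^{-1/4}\zeta_{n+1}+(1-n^{-1/2})^{1/2}\,n^{-1/2}\sum_{i=1}^n\zeta_i.
\]
Then $c_4/n\le\kappa_4(F_n)\le2c_4/n$ and $\kappa_r(F_n)\ge c_rn^{-r/4}$. These two facts hold for every $p$, so the exponent in Theorem \ref{th:cum} is optimal for even $r$. Set $j\coloneqq\lfloor K/2\rfloor+1$ and $k\coloneqq2j>K$. Then
\[
a_k(F_n)\ge\kappa_k(F_n)\ge c\,\kappa_4(F_n)^{j/2}.
\]

In both cases $j/2=e(p,K)$. It remains to apply \eqref{eq:main} with $L\ge k$. \qed

\end{document}
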